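# A short multiplier proof of the Carleman estimate for Lipschitz coefficients with a jump at an interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Cristo, Francini, Lin, Vessella and Wang proved a Carleman estimate for $\operatorname{div}(A\nabla\,\cdot\,)$ when the matrix $A$ is Lipschitz on each side of an interface and jumps across it. We prove this estimate, with all its trace terms and with inhomogeneous transmission data, by integrating the equation against three explicit multipliers. The proof uses no factorization of the operator, no frequency regions, no partition of unity and no earlier Carleman estimate.

## 1. Introduction

### 1.1. The theorem

Fix $n\ge2$. Write points of $\mathbb R^n$ as $(x,y)\in\mathbb R^{n-1}\times\mathbb R$, and put $\mathbb R^n_\pm=\{\pm y>0\}$ and $\Sigma=\{y=0\}$. For a function on one half-space, $\|\cdot\|$ is its $L^2$ norm there. For a function or a trace on $\Sigma$, set
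$$
\|g\|_\Sigma^2=\int_\Sigma|g|^2,\qquad [g]^2=\int_\Sigma\int_\Sigma\frac{|g(x)-g(x')|^2}{|x-x'|^n}\,dx\,dx',\qquad \|g\|_{1/2}^2=\|g\|_\Sigma^2+[g]^2 .
$$

Let $A_\pm(x,y)$ be real symmetric matrices with
$$
\lambda_0|\xi|^2\le A_\pm\xi\cdot\xi\le\lambda_0^{-1}|\xi|^2,\qquad |A_\pm(x,y)-A_\pm(x',y')|\le M_0(|x-x'|+|y-y'|).
$$
For $u_\pm\in C^\infty(\overline{\mathbb R^n_\pm})$, the transmission data on $\Sigma$ are
$$
h_0=u_+-u_-,\qquad h_1=(A_+\nabla u_+-A_-\nabla u_-)\cdot e_n .
$$
The weight is that of [DFLVW]:
$$
\phi(x,y)=\frac{\alpha_\pm y}{\delta}+\frac{\beta y^2}{2\delta^2}-\frac{|x|^2}{2\delta}\qquad(\pm y\ge0).
$$

**Theorem.** *Let $\alpha_-=\beta=1$. There are $\alpha_+\ge1$, $\delta_0\in(0,1]$ and $C_0$, depending only on $n,\lambda_0,M_0$, with the following property. Let $0<\delta\le\delta_0$, $\tau\ge C_0$ and $s=\tau/\delta$. If $u_\pm$ are supported in $\{|x|\le\delta,\ |y|\le\delta/2\}$, then*
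$$
\begin{aligned}
&\sum_\pm\Big(\frac1\tau\sum_{k=0}^2s^{4-2k}\|e^{\tau\phi}D^ku_\pm\|^2+\sum_{k=0}^1s^{3-2k}\|e^{\tau\phi}D^ku_\pm\|_\Sigma^2+s^2[e^{\tau\phi}u_\pm]^2+[\nabla(e^{\tau\phi}u_\pm)]^2\Big)\\
&\quad\le C_0\Big(\sum_\pm\|e^{\tau\phi}\operatorname{div}(A_\pm\nabla u_\pm)\|^2+[\nabla_x(e^{\tau\phi}h_0)]^2+[e^{\tau\phi}h_1]^2+s^3\|e^{\tau\phi}h_0\|_\Sigma^2+s\|e^{\tau\phi}h_1\|_\Sigma^2\Big).
\end{aligned}\tag{1}
$$

This is [DFLVW, Theorem 2.1], with $r_0=1/2$ and with the dependence on $\delta$ made explicit. Indeed, (1) is the last displayed estimate in Section 4 of the arXiv version of that paper, rewritten in the original variables.

The statement printed there omits the powers of $\delta$ produced by this change of variables, so it has $\tau$ in place of $s$. (It also misprints $e^{2\tau\phi}$ as $e^{2\phi}$ once.) For each fixed $\delta$, the two forms are equivalent. If the constant is to be independent of $\delta$, exactly one coefficient of the printed form needs correction. We prove this in Section 5, which is not needed for the Theorem.

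### 1.2. Earlier results and proofs

Doubova, Osses and Puel [DOP] treated jumps of a scalar diffusion coefficient by integration by parts, under a sign condition on the jump. Le Rousseau and Robbiano [LR] proved an elliptic estimate without that condition, using three microlocal regions and Calderón projectors. Le Rousseau and Lerner [LL] treated anisotropic coefficients by pseudodifferential factorization and found the sharp condition on $\alpha_+/\alpha_-$. Bellassoued and Le Rousseau [BL] treated general elliptic transmission problems. The last three works assume piecewise smooth coefficients.

I know of two proofs for piecewise Lipschitz coefficients.

* The original proof [DFLVW] first treats coefficients independent of $x$. It takes the tangential Fourier transform, factors the conjugated operator, and analyses three frequency regions in eleven lemmas. It then passes to general coefficients by a $\tau$-dependent partition of unity, which requires localization estimates in $H^{1/2}$.
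* Francini, Vessella and Wang [FVW], who also allow a small imaginary part in $A_\pm$, obtain the first step from the microlocal theorem of [BL]. They keep the partition of unity.

For parabolic operators, the preprint [LZ] proposes an approach through a pointwise estimate and a specially constructed weight. I could not consult its full text, and nothing from it is used here.

### 1.3. What is new

The contribution is the proof, which works directly with the variable coefficients and the final weight.

The classical Carleman multiplier leaves the tangential gradient on $\Sigma$ with the wrong sign. We repair this with a second-order multiplier. In the model case $A=I$, with $\sigma$ constant, $G=(G',G_n)=e^{\sigma y}\nabla w$ and $f=e^{\sigma y}\Delta w$, it gives
$$
\int_{y>0}f\,\partial_yG_n=\|\partial_yG\|^2+\frac\sigma2\|G\|_\Sigma^2+\int_\Sigma G'\cdot\nabla_xG_n .
$$
Now the *whole* gradient appears on $\Sigma$ with the good sign, multiplied by the slope of the weight. The last integral involves only the tangential gradient and the flux, so it passes across the interface. On the other side it is the boundary term of the ordinary $H^2$ estimate, which we apply in a layer of thickness $1/\tau$. The cost of that estimate does not depend on $\alpha_+$, so a large $\alpha_+$ absorbs it.

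Several ingredients are classical. Lemma 2 uses Rellich's multiplier. Lemma 4, and the cancellation of third derivatives in Lemma 3, are integrations by parts familiar from $H^2$ regularity theory [G, §3.1]. Treating the gradient as the unknown of a first-order system is in the spirit of [AAM]. Weights whose slope jumps at the interface are used in [LR, LL].

The Theorem, like that of [DFLVW], asserts the existence of suitable slopes. We do not recover the sharp ratio of [LL].

## 2. Preliminaries

By taking real and imaginary parts, we may assume that $u_\pm$ are real. Write $\alpha=\alpha_+\ge1$.

**Convention on constants.** The positive constants $c,C$ depend only on $n,\lambda_0,M_0$, and **never on $\alpha$**. The constants implicit in $\lesssim$ and $O(\cdot)$ may also depend on $\alpha$. No constant depends on $\delta$, $\tau$ or $u$. Throughout, $\tau\ge1$ and $\delta\le c$.

### 2.1. Standard inequalities

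Let $z$ be smooth and compactly supported in a closed half-space. Let $g,h$ be Lipschitz functions on $\Sigma$ supported in $\{|x|\le1\}$, and let $p$ be Lipschitz on that ball. Then
$$
[z]\le C\|\nabla z\|,\qquad \|\nabla z\|^2\le C\|z\|\,\|D^2z\|,\tag{2}
$$
$$
\Big|\int_\Sigma g\,\partial_jh\Big|\le C[g][h]\quad(j<n),\qquad \|pg\|_{1/2}\le C\|p\|_{W^{1,\infty}}\|g\|_{1/2},\tag{3}
$$
$$
\tau^2\|g\|_{1/2}^2\le C\big(\tau\|\nabla_xg\|_\Sigma^2+\tau^3\|g\|_\Sigma^2\big),\qquad \tau\|\nabla_xg\|_\Sigma^2\le C\big([\nabla_xg]^2+\tau^3\|g\|_\Sigma^2\big).\tag{4}
$$
Here (2) consists of the usual trace and interpolation inequalities. The product bound follows directly from the definition of $[\,\cdot\,]$. The others follow from Plancherel's theorem, since $[g]^2$ is a constant multiple of $\int|\xi||\hat g|^2d\xi$.

Apart from these facts, we use only the divergence theorem for compactly supported Lipschitz fields:
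$$
\int_{\mathbb R^n_\pm}\operatorname{div}U=\mp\int_\Sigma U_n .
$$
Pointwise identities are understood almost everywhere.

### 2.2. Rescaling and notation

Put $w_\pm(x,y)=u_\pm(\delta x,\delta y)$. From now on $A_\pm$ denotes the rescaled matrix $A_\pm(\delta x,\delta y)$. The functions $w_\pm$ are supported in $K_\pm=\{|x|\le1,\ 0\le\pm y\le\frac12\}$, and $\tau\phi$ becomes
$$
\Phi=\tau\big(\alpha_\pm y+\tfrac12y^2-\tfrac\delta2|x|^2\big).
$$
We omit the index $\pm$ when working on one side. Define
$$
\sigma=\tau(\alpha_\pm+y),\qquad N=\frac{\nabla\Phi}{\sigma}=e_n-\frac{\delta\,(x,0)}{\alpha_\pm+y},\qquad b=AN,\qquad a=b\cdot N,\qquad X=b\cdot\nabla .
$$
On $K_\pm$, the functions $A,N,b,a$ are bounded by $C$ and have **Lipschitz constants at most $C\delta$**. Moreover,
$$
N(0)=e_n,\qquad a,\ b_n\ge\lambda_0/2,\qquad \tau/2\le\sigma\lesssim\tau,\qquad X\sigma=\tau b_n .
$$

The weighted unknowns and data are
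$$
v=e^\Phi w,\qquad G=e^\Phi\nabla w=\nabla v-\sigma vN,\qquad H=AG,\qquad f=e^\Phi\operatorname{div}(A\nabla w),
$$
and, on $\Sigma$,
$$
g_0=v_+-v_-,\qquad g_1=(H_+-H_-)_n .
$$
For any smooth $\Psi$, the function $z=e^\Psi w$ satisfies
$$
\operatorname{div}(A\nabla z)-2A\nabla\Psi\cdot\nabla z+(A\nabla\Psi\cdot\nabla\Psi)z=e^{\Psi-\Phi}f+z\operatorname{div}(A\nabla\Psi).\tag{5}
$$

Set
$$
\begin{aligned}
S_\pm&=\tau\|G_\pm\|_\Sigma^2+\tau^3\|v_\pm\|_\Sigma^2,\\
\mathcal E&=\sum_\pm\Big(\sum_{k=0}^2\tau^{3-2k}\|D^kv_\pm\|^2+S_\pm+[G_\pm]^2\Big),\\
\mathcal D&=\sum_\pm\|f_\pm\|^2+[\nabla_xg_0]^2+[g_1]^2+\tau^3\|g_0\|_\Sigma^2+\tau\|g_1\|_\Sigma^2 .
\end{aligned}
$$
A prime denotes the first $n-1$ components of a vector. Since $G'=\nabla_xv+\delta\tau xv$ and $\nabla v=G+\sigma vN$, inequalities (3), (4) and the product rule give
$$
\tau^2\|v_\pm\|_{1/2}^2\le CS_\pm,\qquad [\nabla v]^2+\tau\|G\|^2+\tau^{-1}\|\nabla G\|^2\lesssim\mathcal E.\tag{6}
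$$
Also $e^\Phi|D^kw|\lesssim\sum_{j\le k}\tau^{k-j}|D^jv|$ for $k\le2$.

Under the dilation, $\|\cdot\|^2$, $\|\cdot\|_\Sigma^2$ and $[\,\cdot\,]^2$ scale by $\delta^n$, $\delta^{n-1}$ and $\delta^{n-2}$. Hence the left side of (1) is $\lesssim\delta^{n-4}\mathcal E$, and the bracket on its right side equals $\delta^{n-4}\mathcal D$. So we must prove $\mathcal E\lesssim\mathcal D$.

It suffices to find $\alpha=\alpha(n,\lambda_0,M_0)$ for which
$$
\mathcal E\lesssim\mathcal R,\qquad\text{where}\quad \mathcal R=\mathcal D+(\mathcal D\mathcal E)^{1/2}+(\delta+\tau^{-1})\mathcal E.\tag{7}
$$
Indeed, once $\alpha$ is fixed, Young's inequality turns (7) into $\mathcal E\lesssim\mathcal D$ for small $\delta$ and large $\tau$.

### 2.3. A quadratic form that crosses the interface

Let $A^0_\pm=A_\pm(0)$. Define the symmetric matrix $B$ by
$$
B_{jk}=(A^0_+)_{nn}(A^0_+)_{jk}-(A^0_+)_{jn}(A^0_+)_{nk}\qquad(j,k<n).
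$$
For a unit vector $\xi\in\mathbb R^{n-1}$, the number $B\xi\cdot\xi$ is the determinant of the quadratic form $A_+^0$ on the plane spanned by $(\xi,0)$ and $e_n$. Thus $B\ge\lambda_0^2I$.

For a vector field $Y$ on $\Sigma$, put
$$
Q_\pm(Y)=\int_\Sigma BY'\cdot\nabla_x(A^0_\pm Y)_n .
$$
The same matrix $B$ is used on both sides. By (3),
$$
|Q_\pm(Y)-Q_\pm(Z)|\le C[Y-Z]\,([Y]+[Z]).\tag{8}
$$

**Lemma 1.** *We have*
$$
Q_+(G_+)=Q_-(G_-)+O(\mathcal R),\qquad S_-\le CS_++O(\mathcal R),\qquad [G_+]^2\le C[G_-]^2+O(\mathcal R).
$$

*Proof.* Let $F_\pm=(G_\pm',(A^0_\pm G_\pm)_n)$. The constant linear maps $G_\pm\mapsto F_\pm$ and their inverses are bounded by $C$. On $\Sigma$,
$$
F_+-F_-=\Big(\nabla_xg_0+\delta\tau xg_0,\ \ g_1-\big((A_+-A_+^0)G_+\big)_n+\big((A_--A_-^0)G_-\big)_n\Big).
$$
By (3) and (4),
$$
[F_+-F_-]^2+\tau\|F_+-F_-\|_\Sigma^2\lesssim\mathcal D+\delta^2\mathcal E .
$$
Together with $\tau^3\|v_+-v_-\|_\Sigma^2\le\mathcal D$, this gives the last two claims.

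The numbers $Q_\pm(G_\pm)$ are the values at $F_\pm$ of the single quadratic form $\int_\Sigma BF'\cdot\nabla_xF_n$. By (3), their difference is $O\big((\mathcal D+\delta^2\mathcal E)^{1/2}\mathcal E^{1/2}\big)=O(\mathcal R)$. ∎

## 3. The three multipliers

### 3.1. The multiplier $Xv$, on both sides

**Lemma 2.** *We have*
$$
\tau^3\|v_+\|^2+S_+\le C\tau\|G_+\|_\Sigma^2+O(\mathcal R),\tag{9}
$$
$$
\tau^3\|v_-\|^2+\tau^2\|Xv_-\|^2\le CS_-+O(\mathcal R).\tag{10}
$$

*Proof.* With $\Psi=\Phi$, equation (5) reads
$$
\operatorname{div}(A\nabla v)+\sigma^2av=2\sigma Xv+\tilde f,\qquad \tilde f=f+v\operatorname{div}(\sigma b).
$$
Here $\|\tilde f\|^2\lesssim\mathcal D+\tau^2\|v\|^2\lesssim\mathcal R$. Let
$$
U=(Xv)A\nabla v-\tfrac12\big(A\nabla v\cdot\nabla v-\sigma^2av^2\big)b .
$$
In $\operatorname{div}U$ the two terms $A\nabla v\cdot X\nabla v$ cancel. The derivatives of $A,a,b$ are $O(\delta)$, and $X\sigma=\tau b_n$. Therefore
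$$
\operatorname{div}U=(2\sigma Xv+\tilde f)Xv+\tau\sigma ab_nv^2+O\big(\delta(|\nabla v|^2+\tau^2v^2)\big).
$$
Use $\tilde fXv\ge-\sigma(Xv)^2-\tilde f^2/(4\sigma)$, integrate, and multiply by $\tau$. This gives
$$
c\big(\tau^2\|Xv_\pm\|^2+\tau^3\|v_\pm\|^2\big)\le\mp\tau\int_\Sigma U_n+O(\mathcal R).
$$

Substituting $\nabla v=G+\sigma vN$ into $U$, we find
$$
U_n=\sigma^2ab_nv^2+\sigma avH_n+(b\cdot G)H_n-\tfrac12b_n\,H\cdot G .
$$
Hence
$$
c\sigma^2v^2-C|G|^2\le U_n\le C(\sigma^2v^2+|G|^2).
$$
On the upper side, $\sigma|_\Sigma=\alpha\tau\ge\tau$, and the lower bound gives (9). On the lower side, $\sigma|_\Sigma=\tau$, and the upper bound gives (10). ∎

### 3.2. The multiplier $b\cdot XG$, on the upper side

This is the key step.

**Lemma 3.** $\quad c\,\alpha\tau\|G_+\|_\Sigma^2\le-Q_+(G_+)+O(\mathcal R)$.

*Proof.* The field $G=e^\Phi\nabla w$ solves the first-order system
$$
\operatorname{div}H=f+\sigma\,b\cdot G,\qquad \partial_jG_i-\partial_iG_j=\sigma(N_jG_i-N_iG_j).\tag{11}
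$$
Define a vector $W$ and a scalar $m$ by
$$
W_j=b\cdot\partial_jG,\qquad m=b\cdot W=b\cdot XG .
$$
Multiplying the second equation in (11) by $b_i$ and summing over $i$ gives $W=XG+\sigma(b\cdot G)N-\sigma aG$. Since $A\,XG\cdot N=m$, it follows that
$$
A\,XG\cdot W=A\,XG\cdot XG+\sigma(b\cdot G)m-\sigma a\,H\cdot XG.\tag{12}
$$

The second derivatives of $G$ cancel in $\nabla m-XW$, so this vector is $O(\delta|\nabla G|)$. Also $XH=A\,XG+O(\delta|G|)$. Therefore
$$
\begin{aligned}
\operatorname{div}\big(mH-(H\cdot W)b\big)
&=m\operatorname{div}H-XH\cdot W+H\cdot(\nabla m-XW)-(H\cdot W)\operatorname{div}b\\
&=m\operatorname{div}H-A\,XG\cdot W+O(\delta|G||\nabla G|)\\
&=fm-A\,XG\cdot XG+\sigma a\,H\cdot XG+O(\delta|G||\nabla G|),
\end{aligned}
$$
where the last line uses (11) and (12). Moreover,
$$
\operatorname{div}\big(\tfrac12\sigma a(H\cdot G)b\big)=\sigma a\,H\cdot XG+\tfrac12\tau ab_n\,H\cdot G+O(\delta\tau|G|^2).
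$$

Subtract the second identity from the first. We have $H\cdot G\ge0$, and $fm-A\,XG\cdot XG\le Cf^2$ because $|m|\le C|XG|$. So the Lipschitz field
$$
V=mH-(H\cdot W)b-\tfrac12\sigma a(H\cdot G)b
$$
satisfies
$$
\operatorname{div}V\le Cf^2+O\big(\delta(|G||\nabla G|+\tau|G|^2)\big).
$$
Integrating over $\mathbb R^n_+$ and using (6), we obtain
$$
\frac{\alpha\tau}2\int_\Sigma ab_n\,AG\cdot G+\int_\Sigma(b_nH-H_nb)\cdot W=-\int_\Sigma V_n\le O(\mathcal R).\tag{13}
$$
The first term is at least $c\alpha\tau\|G\|_\Sigma^2$.

The last component of $b_nH-H_nb$ vanishes. Thus the second integrand contains only tangential derivatives:
$$
(b_nH-H_nb)\cdot W=\sum_{j<n}\ \sum_{i,k\le n}\gamma_{ijk}\,G_k\,\partial_jG_i,\qquad \gamma_{ijk}=(b_nA_{jk}-b_jA_{nk})\,b_i .
$$
On $\{|x|\le1\}$ we have $\|\gamma_{ijk}-\gamma_{ijk}(0)\|_{W^{1,\infty}}\le C\delta$. By (3), replacing $\gamma_{ijk}$ by $\gamma_{ijk}(0)$ changes the integral by at most $C\delta\|G\|_{1/2}^2=O(\mathcal R)$.

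Since $b(0)=A^0_+e_n$, we have $\gamma_{ijk}(0)=B_{jk}(A^0_+)_{ni}$ for $k<n$, and $\gamma_{ijn}(0)=0$. The second integral in (13) is therefore $Q_+(G_+)+O(\mathcal R)$. ∎

### 3.3. The multiplier $\operatorname{div}_x(B\nabla_xz)$

The next lemma is the ordinary $H^2$ estimate, with its boundary term retained.

**Lemma 4.** *Let $z\in C^\infty(\overline{\mathbb R^n_\pm})$ be supported in $K_\pm$. Suppose that $|\operatorname{div}(A\nabla z)|\le|f|+\mu|\nabla z|+\mu^2|z|$ for some $\mu\ge1$. Then*
$$
c\|D^2z\|^2\le\mp Q_\pm(\nabla z)+C\|f\|^2+C\mu^4\|z\|^2 .
$$

*Proof.* Let $L^0z=\operatorname{div}(A^0\nabla z)$. Two integrations by parts, the first tangential, give
$$
\int_{\mathbb R^n_\pm}L^0z\;\operatorname{div}_x(B\nabla_xz)=\sum_{j,k<n}B_{jk}\int_{\mathbb R^n_\pm}A^0\nabla\partial_jz\cdot\nabla\partial_kz\ \pm\ Q_\pm(\nabla z).
$$
The sum is at least $\lambda_0^3\|\nabla\nabla_xz\|^2$, as one sees by diagonalizing $B$. Also $|\partial_y^2z|\le C(|L^0z|+|\nabla\nabla_xz|)$. By Young's inequality,
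$$
c\|D^2z\|^2\le\mp Q_\pm(\nabla z)+C\|L^0z\|^2 .
$$
Since $|A-A^0|+|\nabla A|\le C\delta$ on $K_\pm$, the hypothesis and (2) give
$$
\|L^0z\|^2\le C\big(\|f\|^2+\delta^2\|D^2z\|^2+\mu^2\|z\|\,\|D^2z\|+\mu^4\|z\|^2\big).
$$
The terms containing $D^2z$ are absorbed, using $\delta\le c$ and Young's inequality. ∎

We apply this in a layer of thickness $1/\tau$ below the interface.

**Lemma 5.** $\quad c\,[G_-]^2\le Q_-(G_-)+CS_-+O(\mathcal R)$.

*Proof.* Work in $\mathbb R^n_-$, where $e^{\tau y}\le1$, and put $z=e^{\tau y}v$. The divergence theorem for $z^2b$ gives
$$
\int_\Sigma b_nv^2=\int_{\mathbb R^n_-}\Big((2\tau b_n+\operatorname{div}b)z^2+2z\,e^{\tau y}Xv\Big)\ge c\tau\|z\|^2-C\tau^{-1}\|Xv\|^2 .
$$
Multiplying by $\tau^3$ and using (10), we get
$$
\tau^4\|z\|^2\le CS_-+O(\mathcal R).
$$

By (5) with $\Psi=\Phi+\tau y$, the function $z$ satisfies the hypothesis of Lemma 4 with $\mu=C\tau$. This constant is independent of $\alpha$, because $\alpha$ does not occur in $\Phi$ on the lower side. Lemma 4 and the trace inequality in (2) now give
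$$
c[\nabla z]^2\le Q_-(\nabla z)+CS_-+O(\mathcal R).
$$

On $\Sigma$ we have $\nabla z-G=\tau v(N+e_n)$. Hence $[\nabla z-G]^2\le CS_-$, by (3) and (6). Using (8) to replace $\nabla z$ by $G$, we obtain
$$
c[G]^2\le Q_-(G)+CS_-^{1/2}[G]+CS_-+O(\mathcal R).
$$
Young's inequality finishes the proof. ∎

## 4. Proof of the Theorem

Add Lemmas 3 and 5. By Lemma 1, the two forms $Q_\pm$ cancel up to $O(\mathcal R)$. Then bound $S_-$ by Lemma 1 and (9):
$$
c\alpha\tau\|G_+\|_\Sigma^2+c[G_-]^2\le CS_-+O(\mathcal R)\le C_1\tau\|G_+\|_\Sigma^2+O(\mathcal R).
$$
The constants $c$ and $C_1$ do not depend on $\alpha$. Fix $\alpha=\max\{1,2C_1/c\}$. Then
$$
\tau\|G_+\|_\Sigma^2+[G_-]^2\lesssim\mathcal R .
$$
Applying (9), Lemma 1 and (10), in that order, gives
$$
\sum_\pm\big(\tau^3\|v_\pm\|^2+S_\pm+[G_\pm]^2\big)\lesssim\mathcal R .
$$

It remains to bound the interior derivatives. By (5), Lemma 4 applies to $z=v_\pm$ with $\mu=C\alpha\tau$. By (8) and (6), $|Q_\pm(\nabla v_\pm)|\lesssim\mathcal E$. Hence
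$$
\tau^{-1}\|D^2v_\pm\|^2\lesssim\tau^{-1}\mathcal E+\mathcal D+\tau^3\|v_\pm\|^2\lesssim\mathcal R .
$$
Finally, (2) gives $\tau\|\nabla v_\pm\|^2\lesssim\mathcal R$. This proves (7), and with it the Theorem. ∎

## 5. Complement: the powers of $\delta$

Call (1) with every $s$ replaced by $\tau$ the *printed inequality*. As in [DFLVW], consider it for functions supported in $\{|x|\le\delta/2,\ |y|\le\delta r_0\}$. The Theorem gives it at once for each fixed $\delta$, and uniformly in $\delta$ when $h_0=h_1=0$. The following proposition settles uniformity for general data.

**Proposition.** *Multiply the term $\tau^3\|e^{\tau\phi}h_0\|_\Sigma^2$ of the printed inequality by $\kappa(\delta)$, and leave all other terms unchanged.*

*(a) If $\kappa(\delta)=\delta^{-3}$, the resulting inequality holds uniformly for small $\delta$ and large $\tau$, with the weight of the Theorem and $r_0=1/2$.*

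*(b) If $\kappa(\delta)=o(\delta^{-3})$, and in particular if $\kappa=1$, it does not hold uniformly for any choice of $\alpha_\pm,\beta,r_0>0$.*

*Proof.* We rescale as in Section 2.2 and divide the inequality by $\delta^{n-4}$. Let $\rho\in C_c^\infty(-r_0,r_0)$ equal $1$ near $0$.

(a) Since $s\ge\tau$, only the $h_1$ terms need attention. In the printed inequality they become
$$
J=[g_1]^2+\delta\tau\|g_1\|_\Sigma^2 .
$$
Because $g_1$ is supported in $\{|x|\le\frac12\}$, the definition of $[\,\cdot\,]$ gives $\|g_1\|_{1/2}\le C[g_1]$. Put $g=g_1/(A_-)_{nn}$, and let $q$ be its standard mollification at scale $1/\tau\le1/2$. Then $\|q\|_\Sigma\le C\|g_1\|_\Sigma$. By (3) and Plancherel's theorem,
$$
\|g\|_{1/2}^2+\|q\|_{1/2}^2+\tau\|g-q\|_\Sigma^2+\tau^{-1}\|\nabla_xq\|_\Sigma^2+\tau^{-3}\|D_x^2q\|_\Sigma^2\le C[g_1]^2.\tag{14}
$$

Define $\tilde w_+=0$ and $\tilde w_-=y\rho(y)e^{\delta\tau|x|^2/2}q(x)$. On $\Sigma$ we have $\tilde w_-=0$ and $e^\Phi\nabla\tilde w_-=qe_n$. Use the product rule, (14), and the bounds $\int_{-1/2}^0y^{2j}e^{\tau(2y+y^2)}dy\le C\tau^{-2j-1}$ for $j=0,1$. They give
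$$
\tau^3\|e^\Phi\tilde w_-\|^2+\tau\|e^\Phi\nabla\tilde w_-\|^2+\|e^\Phi D^2\tilde w_-\|^2+\delta\tau\|q\|_\Sigma^2+[q]^2\le CJ .
$$
So the printed left side for $\tilde w$ is at most $CJ$, and so is $\|e^\Phi\operatorname{div}(A\nabla\tilde w_-)\|^2$.

The weighted transmission data of $w+\tilde w$ are $g_0$ and $r=(A_-)_{nn}(g-q)$. By (3) and (14), $[r]^2+\tau\|r\|_\Sigma^2\le CJ$. The Theorem applied to $w+\tilde w$, followed by the triangle inequality, proves (a).

(b) Take $A_\pm=I$, $w_+=0$ and $w_-=\chi(x)\rho(y)$, where $0\ne\chi\in C_c^\infty(\{|x|<\frac12\})$. Choose the support of $\rho$ so small that $\alpha_-y+\beta y^2/2\le0$ on its part in $\{y\le0\}$. Then $g_1=0$ and $g_0=-e^{-\delta\tau|x|^2/2}\chi$.

The left side is at least $[\partial_yv_-]^2=\alpha_-^2\tau^2[g_0]^2$. The inequality would therefore imply
$$
\alpha_-^2\tau^2[g_0]^2\le C_0\big(\|\Delta w_-\|^2+[\nabla_xg_0]^2+\kappa(\delta)\delta^3\tau^3\|g_0\|_\Sigma^2\big).
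$$
Letting $\delta\to0$ with $\tau$ fixed gives $\alpha_-^2\tau^2[\chi]^2\le C_0(\|\Delta w_-\|^2+[\nabla_x\chi]^2)$. This fails for large $\tau$. ∎
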